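# Nonanalyticities of the entropy induced by degenerate saddle points: sharp order and thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The differentiability of the density of states of classical lattice systems is studied without assuming that the potential is a Morse function. For finite-range pair interactions on $N$ sites, the density of states has at least $\gamma N-o(N)$ continuous derivatives, where $\gamma$ is the decay exponent of an integral operator attached to a single bond. We find $\gamma=1/2$ for the $\phi^4$ model and $\gamma=(n-1)/2-1/6$ for the $O(n)$ model. The first value is sharp, and the second is sharp on periodic chains, square lattices and body-centred cubic lattices. The $XY$ model on these lattices thus has about $N/3$ derivatives, not the $N/2$ of a Morse potential, and its strongest nonanalyticity lies at infinite temperature. For compact spins, the nonanalytic part of the density of states can be made negligible in the thermodynamic limit, with no condition on the number or curvature of the saddle points. A phase transition then requires zeros of the analytic part to approach the real energy axis.

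## 1. Introduction

In the canonical ensemble the free energy of a finite system is analytic, and the singularities that define phase transitions appear only at infinite size. The microcanonical entropy behaves differently: saddle points of the potential energy make it nonanalytic already for a few particles. This raises two questions. How strong are these nonanalyticities, and are they the seeds of phase transitions?

Kastner, Schnetz and Schreiber [1] answered the first question for Morse potentials, whose saddle points are all nondegenerate. They derived the form of the nonanalytic term and deduced that, for $D$ degrees of freedom, the density of states has $\lfloor(D-3)/2\rfloor$ continuous derivatives. For the second question they proposed a criterion, with an argument restricted to leading order [1,2]. It states that saddle points cannot induce a transition if their number is at most exponential and they do not become asymptotically flat.

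Kinetic energy was later included [3], and general Hamiltonians and separable degenerate minima were treated in [4]. The standard lattice models, however, need not be Morse. The nearest-neighbour $XY$ model has exponentially many degenerate saddle points even after its rotation symmetry is broken, and their energies become dense [5]. Degenerate saddles have had to be examined case by case [4], for instance with Newton polyhedra [6], which is impractical for such a landscape. There is also numerical evidence that the transition of the $\phi^4$ model occurs away from all saddle point energies [7].

In the present article we determine the order of differentiability without locating any saddle point. After fixing notation in Sec. 2, we show in Sec. 3 that almost every site contributes one operator norm to a bound on the partition function at complex temperature (Theorem 1). In Sec. 4 we use this bound to dispense with both conditions of the criterion of [1], and we obtain a Yang–Lee theorem in the energy plane (Theorem 2). Sharpness is proved for the $\phi^4$ model in Sec. 5 and for the $O(n)$ model in Sec. 6 (Theorem 3). Section 7 shows that the growth of the order with $N$ can fail for mean-field interactions.

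Several of our tools are borrowed. Forcing sequences come from the minimum rank problem for graphs [8,9]. Mingo and Speicher [10] bounded graph sums by composing edge operators. The single-bond estimates rest on [11–13], the positivity argument is a form of reflection positivity [14], and the conditioning in the Appendix goes back to Dobrushin and Tirozzi [15].

## 2. Preliminaries

Consider a graph with a set $\Lambda$ of $N$ sites. Each site carries a spin $q_x$ in a space $S$ with a $\sigma$-finite measure $\mu$. The potential is

$$V(q)=\sum_{\text{bonds }xy}U_{xy}(q_x,q_y)+\sum_{x}W_x(q_x).\tag{1}$$

All terms are measurable, with $U_{xy}\ge0$ and $W_x\ge W$ for a fixed function $W\ge0$. Additive constants only shift the energy axis. We put $w(\beta)=\int e^{-\beta W}d\mu$ and use values $\beta\ge0$ for which this is finite. For compact $S$ we take $\mu$ to be a probability measure and $W=0$, so that $w=1$.

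The density of states and the partition function are

$$\Omega_N(E)=\int\delta(V-E)\,d\mu^N,\qquad Z_N(\zeta)=\int e^{-\zeta V}d\mu^N .$$

Let $k_N$ be the largest $k$ for which $\Omega_N\in C^k(\mathbb R)$, with $k_N=-1$ if $\Omega_N$ is not continuous. The entropy $N^{-1}\ln\Omega_N$ is as smooth as $\Omega_N$ wherever $\Omega_N>0$. Since $Z_N(\beta+it)$ is the Fourier transform of $e^{-\beta E}\Omega_N(E)$,

$$Z_N(\beta+it)=O(|t|^{-\kappa})\quad\Longrightarrow\quad\Omega_N\in C^k\ \text{ for all }k<\kappa-1.\tag{2}$$

The *bond operator* $T_{xy}(\zeta)$ is the integral operator on $L^2(\mu)$ with kernel $e^{-\zeta U_{xy}}$. The norm of a kernel always means the norm of its operator on $L^2$.

A *forcing sequence* of length $r$ is a list of oriented bonds $(x_1,y_1),\dots,(x_r,y_r)$ such that

$$y_j\text{ is neither equal nor adjacent to }x_i\quad\text{whenever }i<j.\tag{3}$$

It follows that the $x_j$ are distinct and that the $y_j$ are distinct. The minimum of $N-r$ is the zero forcing number of the graph [8,9].

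On a lattice, $N-r$ can be made a surface term. Let the bonds be given by a finite symmetric set $R$ of vectors, and let $\Lambda$ be a box with free or periodic boundary conditions. Choose a vertex $a$ of the convex hull of $R$, and a linear function $\ell$ whose maximum on $R$ is attained only at $a$. List the sites $x$ for which $x+R$ lies in the box in order of nondecreasing $\ell(x)$, and put $y_j=x_j+a$.

For $i<j$ we then have $\ell(y_j)>\ell(x_i)$, so $y_j\ne x_i$. An equality $y_j=x_i+b$ with $b\in R$ would force $b=a$ and $x_i=x_j$. Hence (3) holds and $r/N\to1$. For the nearest-neighbour hypercubic lattice of side $L$ this gives $r=(L-2)^d$.

## 3. Finite system nonanalyticities without the Morse property

The spins can be integrated out in the order of a forcing sequence. Each integration applies one bond operator, while all other terms act by multiplication and cannot increase an $L^2$ norm.

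**Lemma 1.** *Let the bonds carry kernels $g_{xy}$ with $|g_{xy}|\le1$. Let the sites carry functions $f_x$ with $|f_x|\le\omega^2$, where $0<\omega\le1$ and $\omega\in L^2(\mu)$. Then, for every forcing sequence,*

$$\Big|\int\prod_{xy}g_{xy}\prod_xf_x\,d\mu^N\Big|\le\|\omega\|_2^{2(N-r)}\prod_{j=1}^r\|g_{x_jy_j}\|.$$

*Proof.* Put $P_j=\Lambda\setminus\{x_1,\dots,x_j,y_{j+1},\dots,y_r\}$. By (3), each $P_j$ has $N-r$ elements, and $P_j$ arises from $P_{j-1}$ by replacing $x_j$ with $y_j$.

Take the factors $\psi_0=\prod_{x\in P_0}\omega(q_x)$ and $\psi_*=\prod_{x\in P_r}\omega(q_x)$ out of the site functions. All remaining site and bond factors have modulus at most one. Let $m_j$ be the product of those that involve $x_j$ but none of $x_1,\dots,x_{j-1}$, omitting $g_{x_jy_j}$. By (3), $m_j$ depends only on the spins in $P_{j-1}$. Let $m_*$ be the product of the factors that involve no $x_j$.

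Define recursively

$$\psi_j=\int g_{x_jy_j}(q_{x_j},q_{y_j})\,m_j\,\psi_{j-1}\,d\mu(q_{x_j}),$$

which is a function of the spins in $P_j$. The product $m_j\psi_{j-1}$ does not depend on $q_{y_j}$. Applying the operator bound with the other spins held fixed gives

$$\|\psi_j\|_{L^2(P_j)}\le\|g_{x_jy_j}\|\,\|\psi_{j-1}\|_{L^2(P_{j-1})}.$$

By Fubini's theorem the full integral equals $\int m_*\psi_*\psi_r$ over the spins in $P_r$. The Cauchy–Schwarz inequality completes the proof. ∎

Taking $g_{xy}=e^{-\zeta U_{xy}}$, $f_x=e^{-\zeta W_x}$ and $\omega=e^{-\beta W/2}$, and using (2), we obtain the general result.

**Theorem 1.** *Suppose that, for some $\beta\ge0$ with $w(\beta)<\infty$, the operators of the $r$ bonds of a forcing sequence satisfy*

$$\|T(\beta+it)\|\le C|t|^{-\gamma}\qquad(|t|\ge1).\tag{4}$$

*Then*

$$|Z_N(\beta+it)|\le w(\beta)^{N-r}\big(C|t|^{-\gamma}\big)^r\qquad(|t|\ge1),\tag{5}$$

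*and $\Omega_N\in C^k$ for every $k<\gamma r-1$. In particular, $\liminf k_N/N\ge\gamma$ on the lattices of Sec. 2.*

The other bonds and the on-site potentials are arbitrary and need not even be continuous. It remains to compute $\gamma$.

**Proposition 1.** *Condition (4) holds in the following cases.*

1. *$S=\mathbb R$ with Lebesgue measure, $U=J(q-q')^2/2$ with $J>0$, and $\gamma=1/2$, for $\beta>0$.*
2. *$S$ is the unit sphere in $\mathbb R^n$, $n\ge2$, with uniform measure, $U=1-q\cdot q'$, and*
$$\gamma=\gamma_n:=\frac{n-1}{2}-\frac16 .$$
3. *$S$ is the circle with uniform measure, $U$ is real-analytic and not of the form $f(q)+g(q')$, and $\gamma=1/(2\Delta)>0$, with $\Delta$ as defined below.*

*In cases 2 and 3 it holds for all $\beta\ge0$, with $C$ locally bounded in $\beta$.*

To define $\Delta$, fix a point $(q,q')$. Take the convex hull of the quadrants $(i,j)+[0,\infty)^2$ over all $i,j\ge1$ for which $\partial_q^i\partial_{q'}^jU\ne0$ at that point. Its *Newton distance* is the least $\delta$ such that $(\delta,\delta)$ lies in the hull. Then $\Delta$ is the supremum of these distances over all points.

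*Proof.* In case 1, $T(\zeta)$ is a Gaussian convolution of norm $(2\pi/J|\zeta|)^{1/2}$.

In case 2, put $\nu=n/2-1$. By the Funk–Hecke formula, the kernel $e^{itq\cdot q'}$ has the eigenvalues $i^l\,\Gamma(n/2)(2/t)^\nu J_{l+\nu}(t)$ for $l\ge0$ and $t>0$. Landau [12] proved that $|J_\alpha(t)|\le0.7858\,t^{-1/3}$ for all $\alpha\ge0$. Since $\nu+1/3=\gamma_n$, this settles $\beta=0$.

Multiplying a kernel $g$ by $q\cdot q'$ does not increase its norm, because

$$\Big|\iint f(q)\,(q\cdot q')\,g(q,q')\,f'(q')\Big|\le\|g\|\sum_{i=1}^n\|q^if\|_2\|q^if'\|_2\le\|g\|\,\|f\|_2\|f'\|_2 .$$

Expanding $e^{\beta q\cdot q'}$ in powers therefore gives $\|T(\beta+it)\|\le\|T(it)\|$.

In case 3, analyticity implies that some mixed derivative is nonzero at each point. It stays nonzero nearby, so $\Delta<\infty$ by compactness. The Phong–Stein theorem [11] states that $e^{itU}$, times a smooth cutoff supported close enough to a point of Newton distance $\delta$, has norm $O(|t|^{-1/(2\delta)})$. A finite partition of unity settles $\beta=0$. For $\beta>0$, expand $e^{-\beta U}$ in its absolutely convergent double Fourier series. ∎

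## 4. Thermodynamic limit and zeros of the analytic part

In this section $S$ is compact, and the interaction is continuous, translation invariant and of finite range on tori of growing side. We use the forcing sequence of Sec. 2. Its bond potential $U$ is assumed to satisfy (4) for all $\beta\ge0$ with locally bounded $C$, as in cases 2 and 3 above.

We recall the standard thermodynamic limit [16]. The energy per site obeys a large deviation principle with a concave entropy $s(v)$, which is finite and continuous on the open interval $(v_-,v_+)$ of accessible energies. For nondegenerate compact intervals $I\subset(v_-,v_+)$,

$$\lim_{N\to\infty}\frac1N\ln\int_{NI}\Omega_N\,dE=\max_Is.\tag{6}$$

Moreover, $p(\beta)=\lim N^{-1}\ln Z_N(\beta)=\sup_v[s(v)-\beta v]$.

As in [1], we split the density of states into an analytic part and a part that carries all nonanalyticities. Our splitting is a different one, defined by frequency rather than by a sum over saddle points. For a fixed $\tau\ge1$ let

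$$A_N(E)=\frac1{2\pi}\int_{-\tau}^{\tau}Z_N(it)\,e^{itE}\,dt,\qquad B_N=\Omega_N-A_N.\tag{7}$$

The function $A_N$ is entire and real on the real axis. It satisfies

$$|A_N(E)|\le(\tau/\pi)\,e^{\tau|\operatorname{Im}E|}.\tag{8}$$

**Theorem 2.** *(a) With $C$ the constant in (4) at $\beta=0$,*

$$\limsup_{N\to\infty}\frac1N\ln\sup_{E\in\mathbb R}|B_N(E)|\le\ln C-\gamma\ln\tau.\tag{9}$$

*Now fix $v_0\in(v_-,v_+)$ and a sufficiently large $\tau$, depending on $v_0$.*

*(b) Equation (6) holds near $v_0$ with $A_N$ in place of $\Omega_N$. If $A_N(Nv)$ has no zero in a fixed complex neighbourhood of $v_0$ for infinitely many $N$, then $s$ is real-analytic at $v_0$.*

*(c) Let $\beta_0>0$ be the slope of a supporting line of $s$ at $v_0$. The following are equivalent:*

- *(i) $Z_N$ has no zero in a fixed complex neighbourhood of $\beta_0$ for all large $N$.*
- *(ii) $A_N(Nv)$ has no zero in a fixed complex neighbourhood of $v_0$ for all large $N$, and $s''(v_0)<0$.*

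*Proof.* Fourier inversion and (5) give $|B_N|\le\tau(C\tau^{-\gamma})^r/[\pi(\gamma r-1)]$ once $\gamma r>1$. This proves (a).

Choose $\tau$ so that the right side of (9) is less than $s(v_0)-1$. Then $B_N$ is negligible in (6) for all $I$ close to $v_0$, which proves the first claim of (b).

Suppose that $A_N(Nv)$ has no zero in a small disc centred at $v_0$. On the real diameter it has constant sign, and by the first claim this sign is positive for large $N$. Hence

$$g_N(v)=N^{-1}\ln A_N(Nv)$$

is holomorphic in the disc and real on the diameter. By (8), $\operatorname{Re}g_N$ is bounded above uniformly in $N$. By the first claim, no subsequence of $\operatorname{Re}g_N$ tends to $-\infty$ locally uniformly.

Harnack's inequality now shows that every subsequence has a further subsequence converging locally uniformly to a holomorphic function $g$. The first claim gives $\max_Ig=\max_Is$ for all small $I$, so $g=s$ on the diameter. Thus $s$ is analytic, and $g_N$ converges to its continuation.

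Part (c) is proved in the Appendix. ∎

The estimate (9) plays the role of the bound on the saddle point term in [1]. That bound contains the growth rate of the number of saddles and their Jacobian density. Neither appears in (9), which holds at all energies, including those of phase transitions.

For these systems a transition must therefore come from the analytic part, through its complex zeros. Part (c) shows that the criterion is not vacuous: wherever $s''<0$, it is equivalent to the Yang–Lee–Fisher criterion [17]. The zeros considered here lie in the energy plane, unlike the "energy probability distribution zeros" of [18], which are rescaled temperature zeros.

## 5. Lattice $\phi^4$ model

Let $U=J(q-q')^2/2$ on the nearest-neighbour bonds of a hypercubic lattice of side $L$, and let $W$ be any confining polynomial. Theorem 1 bounds $k_N$ from below.

For the opposite bound, note that the set $\{V\le V_{\min}+\epsilon\}$ has volume at least $c\,\epsilon^{N/2}$. If $\Omega_N\in C^k$, this volume is $o(\epsilon^{k+1})$, because $\Omega_N$ vanishes below $V_{\min}$. Therefore

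$$\tfrac12(L-2)^d-2\le k_N<\tfrac12N-1 .$$

The Morse value $k_N/N\to1/2$ thus holds for all parameters, however degenerate the saddle points become. This agrees with the fact that the Hessian of $V$ has nullity at most $N-r$ at every point [8].

## 6. $O(n)$ model with nearest-neighbour coupling

We now take unit vectors $q_x\in\mathbb R^n$ and shift the energy so that

$$V=-\sum_{xy}q_x\cdot q_y .$$

Infinite temperature corresponds to $E=0$. Theorem 1 gives $\liminf k_N/N\ge\gamma_n$ on the lattices of Sec. 2, whereas a Morse potential would give $(n-1)/2$. We show that the loss of $1/6$ per site really occurs.

The *body-centred torus* consists of the points of $(\mathbb Z/2L\mathbb Z)^d$ whose coordinates are all even or all odd, with bond vectors $(\pm1,\dots,\pm1)$. It has $N=2L^d$ sites, and the construction of Sec. 2 gives $r=2(L-1)^d$. For $d=1$ it is a ring, for $d=2$ the square lattice made periodic along its diagonals, and for $d=3$ the body-centred cubic lattice.

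**Theorem 3.** *Let $n\ge2$, $d\ge1$, and let $L$ be even. On the body-centred torus, $Z_N(it)\ge0$ for all real $t$. For some $c_N>0$ and all large $|t|$,*

$$c_N|t|^{-\gamma_nN}\le Z_N(it)\le\big(C|t|^{-\gamma_n}\big)^{2(L-1)^d}.\tag{10}$$

*Consequently*

$$2\gamma_n(L-1)^d-2\le k_N<\gamma_nN,\qquad\lim_{L\to\infty}\frac{k_N}N=\frac{n-1}2-\frac16 .$$

*For $k\ge\gamma_nN$, the density of states is not $C^k$ in any neighbourhood of $E=0$.*

*Proof.* The upper bound in (10) and the lower bound on $k_N$ follow from Theorem 1. The rest takes three steps, in which we may assume $t>0$.

*Step 1: positivity.* The even sites form $L$ layers of $M=L^{d-1}$ sites each. Between two consecutive layers lie $M$ odd sites $b$. Each is joined to a face $F_b$ of $m=2^{d-1}$ sites in one layer and to the same face in the next. Every site of a layer belongs to $m$ faces.

Integrating out an odd spin in a field $h$ produces the real factor $\Phi(t|h|)$, where

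$$\Phi(\rho)=\Gamma(n/2)(2/\rho)^\nu J_\nu(\rho)=c_n\,\rho^{-(n-1)/2}\Big[\cos\Big(\rho-\frac{(n-1)\pi}4\Big)+O(\rho^{-1})\Big]\tag{11}$$

with $c_n>0$. The transfer operator between layer configurations $q$ and $q'$ therefore has the kernel

$$K_t(q,q')=\prod_b\Phi(t|h_b|),\qquad h_b=\sum_{x\in F_b}(q_x+q'_x).$$

This kernel is real, symmetric and continuous. Since $L$ is even,

$$Z_N(it)=\operatorname{Tr}K_t^L\ge\|K_t\|^L\ge0.\tag{12}$$

*Step 2: a lower bound on $\|K_t\|$.* Fix a small $\delta>0$. Let $Q$ be the set of layer configurations

$$q_x=\Big(\sqrt{1-t^{-2/3}a_x^2-t^{-4/3}|u_x|^2},\ t^{-1/3}a_x,\ t^{-2/3}u_x\Big),$$

with $a_x\in[1,1+\delta]$ and $u_x\in[0,\delta]^{n-2}$. For $n=2$ there is no $u_x$. Let $Q'$ be the corresponding set with the first components negated, and call its coordinates $a'_x,u'_x$. In these coordinates $\mu^M$ is uniform up to a factor $1+o(1)$ as $t\to\infty$, and

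$$\mu^M(Q)=\mu^M(Q')\ge c\,t^{-(2n-3)M/3}.\tag{13}$$

Put $\alpha_b=\sum_{x\in F_b}(a_x+a'_x)=2m+O(\delta)$. On $Q\times Q'$, the second component of $h_b$ equals $t^{-1/3}\alpha_b$. For large $t$ all its other components are $O(\delta t^{-2/3})$. Hence

$$t|h_b|=t^{2/3}\alpha_b+O(\delta^2),$$

and (11) yields

$$K_t=c'\,t^{-(n-1)M/3}\Big[\prod_b\cos\Big(t^{2/3}\alpha_b-\frac{(n-1)\pi}4\Big)+O(\delta)\Big].$$

Here $c'>0$ and the constants in $O(\cdot)$ depend only on $n$, $d$ and $M$.

We test this kernel against

$$f=1_Q\exp\Big(-imt^{2/3}\sum_xa_x\Big),\qquad f'=1_{Q'}\exp\Big(-imt^{2/3}\sum_xa'_x\Big).$$

Expand the product of cosines into $2^M$ exponentials, labelled by signs $\epsilon_b$. Since $\sum_b\alpha_b=m\sum_x(a_x+a'_x)$, the test functions cancel the oscillation of the term with all $\epsilon_b=+1$.

In every other term, some $a_x$ retains the frequency $t^{2/3}\big(\sum_{b:\,x\in F_b}\epsilon_b-m\big)$. This has modulus at least $2t^{2/3}$, so the average of the term tends to zero. Therefore

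$$\Big|\iint fK_tf'\Big|\ge c'\,t^{-(n-1)M/3}\,\mu^M(Q)^2\,\big[2^{-M}-O(\delta)-o(1)\big].$$

Fix $\delta$ so small that the bracket is bounded below by a positive constant for large $t$. Dividing by $\|f\|_2\|f'\|_2=\mu^M(Q)$ and using (13), we find

$$\|K_t\|\ge c''\,t^{-(3n-4)M/3}=c''\,t^{-2\gamma_nM}.$$

Together with (12) and $N=2ML$, this proves (10).

*Step 3: the nonanalyticity at $E=0$.* Suppose that $\Omega_N$ is $C^{2j}$ near $0$, and convolve it with a Gaussian of variance $2\epsilon$. The derivative of order $2j$ of the result at $0$ stays bounded as $\epsilon\to0$. It equals

$$\frac{(-1)^j}{2\pi}\int t^{2j}e^{-\epsilon t^2}Z_N(it)\,dt .$$

Since $Z_N(it)\ge0$, monotone convergence gives $\int t^{2j}Z_N(it)\,dt<\infty$. By (10), this forces $2j<\gamma_nN-1$. If $\Omega_N$ is $C^k$ near $0$, we may take $2j\ge k-1$, so $k<\gamma_nN$. ∎

The result is $k_N\sim N/3$ for the $XY$ model and $k_N\sim5N/6$ for the Heisenberg model, against the Morse values $N/2$ and $N$. An arbitrarily weak generic site-dependent field makes $V$ a Morse function. Such a perturbation therefore changes the order of differentiability by an extensive amount.

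The test functions point to the responsible saddle. In it the spin turns by a right angle from each layer to the next, and the Hessian in the $N$ angles of the plane of rotation vanishes identically. It is the analogue of the zero-energy polygonal state of [5].

Away from $E=0$ the loss is smaller.

**Proposition 2.** *Consider the $O(n)$ model on a hypercubic or body-centred torus with $L\ge4$, $N_{\rm b}$ bonds, and $r$ as above. For $e\in[-1,1]$, the density of states is $C^k$ near $E=eN_{\rm b}$ whenever*

$$k<\frac{n-1}2\,r-\frac{1-|e|}6\,N-1 .$$

*Proof.* Fix $\eta\in(0,1)$. Take a smooth $\chi$ with $0\le\chi\le1$ that equals $1$ on $[-\eta/2,\eta/2]$ and vanishes outside $[-\eta,\eta]$.

In orthonormal frames, the mixed Hessian of $q\cdot q'$ on the sphere has determinant $\pm q\cdot q'$. Hörmander's theorem [13] gives decay $|t|^{-\dim S/2}$ when this determinant does not vanish on the support of the amplitude. Hence the kernel $[1-\chi(q\cdot q')]e^{itq\cdot q'}$ has norm $O(|t|^{-(n-1)/2})$. By subtraction and Proposition 1, the kernel $\chi(q\cdot q')e^{itq\cdot q'}$ has norm $O(|t|^{-\gamma_n})$.

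Insert $1=\chi+(1-\chi)$ on every bond and expand. This writes $\Omega_N=\sum_{\mathcal D}\Omega_{\mathcal D}$, where $\mathcal D$ is the set of bonds carrying $\chi$. The term $\Omega_{\mathcal D}$ is supported in $|E|\le N_{\rm b}-(1-\eta)|\mathcal D|$. Near $eN_{\rm b}$, only sets with $|\mathcal D|\le N_{\rm b}(1-|e|)/(1-\eta)$ contribute.

The bonds fall into direction classes of $N$ bonds each, and every class contains a forcing sequence of length $r$. For a contributing $\mathcal D$, some class contains at most $N(1-|e|)/(1-\eta)$ bonds of $\mathcal D$. Apply Lemma 1 along that class. The Fourier transform of $\Omega_{\mathcal D}$ is then $O(|t|^{-\kappa})$ with

$$\kappa=\frac{n-1}2\,r-\frac{N(1-|e|)}{6(1-\eta)} .$$

Taking $\eta$ small completes the proof. ∎

On large body-centred tori, the density of states at any fixed $e\ne0$ thus has extensively more derivatives than at $e=0$. The strongest finite-system nonanalyticity sits at infinite temperature, where no phase transition occurs.

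## 7. Mean-field $XY$ model

On the complete graph every forcing sequence has length one, so Theorem 1 gives nothing that grows with $N$. This reflects the behaviour of the model. Up to a constant,

$$V=-\frac1{2N}\Big|\sum_xq_x\Big|^2 .$$

For even $N\ge6$, the planar random vector $\sum_xq_x$ has a continuous density. Its value at the origin is $(2\pi)^{-1}\int_0^\infty J_0(\rho)^N\rho\,d\rho>0$. Hence $\Omega_N$ jumps at the maximum of $V$, and $k_N=-1$ for all these $N$. Once the Morse property is dropped, growing differentiability requires some hypothesis on the interaction graph.

## 8. Summary

We have extended the differentiability theorem of [1] to pair potentials with arbitrarily degenerate saddle points. The guaranteed order per site is set by a single bond operator. It equals the Morse value for the $\phi^4$ model and falls short of it by $1/6$ for the $O(n)$ model. Both orders are attained up to surface terms, the latter on body-centred tori in every dimension.

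For compact spins with finite-range interactions satisfying (4), the nonanalytic part of the density of states can be made negligible at every energy. Phase transitions are then signalled by complex zeros of the analytic part.

Some questions remain open. We have determined the order of the degenerate nonanalyticities, but not their functional form. For the $O(n)$ model on the simple cubic lattice we have proved only the lower bound on $k_N$. Sharpness can depend on boundary conditions: the open $XY$ chain has $Z_N(it)=J_0(t)^{N-1}$ and shows no loss. Finally, we do not know whether Proposition 2 is sharp for $0<|e|<1$.

## Appendix. Proof of Theorem 2(c)

**Lemma 2.** *For $\beta\ge0$ and $\tau>0$ there is $c>0$ such that $|Z_N(\beta+it)|\le Z_N(\beta)e^{-cNt^2}$ for $|t|\le\tau$ and all large $N$.*

*Proof.* For four independent spins with law $\mu$, put

$$X=U(q_1,q_2)-U(q_3,q_2)+U(q_3,q_4)-U(q_1,q_4).$$

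Then $\|T(it)\|^4\le\operatorname{Tr}(TT^*)^2=\langle\cos tX\rangle$.

Suppose that $\langle\cos tX\rangle=1$ for some $t\ne0$. Then $tX\in2\pi\mathbb Z$ almost surely. For every integer $j$, the kernel of $T(ijt)$ is then a product of two unimodular functions of one variable and has norm one. This contradicts (4). Since $X$ is bounded, $(1-\langle\cos tX\rangle)/t^2$ therefore extends to a continuous positive function. Hence $1-\|T(it)\|\ge c_1t^2$ for $|t|\le\tau$.

Choose at least $c_2N$ translates of the forcing bond such that no site of one is equal or adjacent to a site of another. In the Gibbs measure at $\beta$, condition on all other spins. The chosen pairs become independent. Each has a density at least $c_3>0$ with respect to $\mu^2$, and a local energy of the form $Y=U(q_x,q_y)+f(q_x)+g(q_y)$. With a suitable phase $\vartheta$,

$$1-|\langle e^{-itY}\rangle|=\langle1-\cos(tY+\vartheta)\rangle\ge c_3\int[1-\cos(tY+\vartheta)]\,d\mu^2\ge c_3\big(1-\|T(it)\|\big).$$

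Multiplying the resulting bounds over the pairs and averaging over the other spins proves the lemma. ∎

**Lemma 3.** *Let $\varphi$ be holomorphic near $0$, with $\varphi(0)$ real, $\varphi'(0)=0$ and $\varphi''(0)<0$. Let $\varphi_{N,z}$ be holomorphic in a fixed neighbourhood of $0$ and tend to $\varphi$ uniformly as $N\to\infty$ and $z\to z_0$. Then, for every sufficiently small $\eta>0$ and every $\theta>0$,*

$$\Big|\int_{-\eta}^\eta e^{N\varphi_{N,z}(u)}du\Big|\ge e^{N[\varphi(0)-\theta]}$$

*for all large $N$ and all $z$ in a fixed neighbourhood of $z_0$.*

*Proof.* Choose $\eta,\kappa>0$ with $\operatorname{Re}\varphi''\le-2\kappa$ on $|u|\le3\eta$. By Hurwitz's theorem, $\varphi_{N,z}$ has a critical point $u_*$ that tends to $0$. Move the contour to $u_*+[-\eta,\eta]$. The connecting segments shrink to $\pm\eta$ and contribute $O(e^{N[\varphi(0)-\kappa\eta^2/2]})$.

On the new segment, $\operatorname{Re}[\varphi_{N,z}(u_*+u)-\varphi_{N,z}(u_*)]\le-\kappa u^2/2$, and the third derivatives are uniformly bounded. Rescaling $u$ by $\sqrt N$ and using dominated convergence, the integral over this segment is

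$$e^{N\varphi_{N,z}(u_*)}\big[2\pi/N|\varphi''(0)|\big]^{1/2}(1+o(1)).$$

Since $\varphi_{N,z}(u_*)\to\varphi(0)$, the claim follows. ∎

**(i) implies (ii).** We have $|Z_N(\zeta)|\le Z_N(\operatorname{Re}\zeta)$. The Harnack argument of Sec. 4 then shows that $p_N=N^{-1}\ln Z_N$ converges near $\beta_0$ to a holomorphic continuation of $p$. Lemma 2 gives $p''(\beta_0)>0$. By Legendre duality,

$$v_0=-p'(\beta_0),\qquad s(v_0)=p(\beta_0)+\beta_0v_0,\qquad s''(v_0)=-1/p''(\beta_0)<0 .$$

In the representation

$$A_N(Nv)=\frac1{2\pi i}\int_{-i\tau}^{i\tau}Z_N(\zeta)\,e^{N\zeta v}\,d\zeta,$$

move the contour to $\operatorname{Re}\zeta=\beta_0$. Let $C_*$ bound the constant in (4) on $[0,\beta_0]$, and take $\tau$ so large that

$$\ln C_*-\gamma\ln\tau+\beta_0|v_0|<s(v_0)-1 .$$

By (5), the two horizontal sides contribute $O(e^{N[s(v_0)-1/2]})$ for complex $v$ close to $v_0$. By Lemma 2, for any fixed small $\eta$ there is $\theta\in(0,1/4)$ such that the part $\eta\le|t|\le\tau$ of the vertical side contributes $O(e^{N[s(v_0)-2\theta]})$, again for $v$ close to $v_0$.

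To the part $|t|\le\eta$ apply Lemma 3, with

$$\varphi_{N,v}(t)=p_N(\beta_0+it)+(\beta_0+it)v .$$

Its modulus is at least $e^{N[s(v_0)-\theta]}/2\pi$, which exceeds all other contributions. Hence $A_N(Nv)\ne0$.

**(ii) implies (i).** By the proof of (b), $g_N\to s$ in a complex neighbourhood of $v_0$, and $s'(v_0)=\beta_0$. Write

$$Z_N(\zeta)=N\int\Omega_N(Nv)\,e^{-N\zeta v}\,dv .$$

Since $s$ is concave and $s''(v_0)<0$, the supremum of $s(v)-\beta_0v$ over $|v-v_0|\ge\eta$ is strictly below $p(\beta_0)$. The range of $V/N$ is bounded. By the large deviation upper bound, this region therefore contributes $O(e^{N[p(\beta_0)-2\theta]})$ for some $\theta\in(0,1/4)$ and all $\zeta$ close to $\beta_0$.

In the region $|v-v_0|\le\eta$, replace $\Omega_N$ by $A_N$. By (9) and the choice of $\tau$, the error is $O(e^{N[p(\beta_0)-1/2]})$ when $\eta$ and $|\zeta-\beta_0|$ are small. Now apply Lemma 3, with

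$$\varphi_{N,\zeta}(u)=g_N(v_0+u)-\zeta(v_0+u).$$

The remaining integral has modulus at least $e^{N[p(\beta_0)-\theta]}$. Hence $Z_N(\zeta)\ne0$. ∎
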